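\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uxi}{{\underline{\xi}}}
\newcommand{\ua}{{\underline{\alpha}}}
\newcommand{\huxi}{\mathcal{H}_{\underline{\xi}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\PHom}{\mathit{PHom}}
\newcommand{\SHom}{\mathit{SHom}}
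\newcommand{\pure}{\mathrm{pure}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Generators via the resolvent]{Generators for the cohomology of irregular parabolic Higgs moduli via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.\,C.~Lee and S.~Lee showed that tautological classes generate the pure cohomology of the moduli space of stable irregular $\uxi$-parabolic Higgs bundles, for a generic polar part $\uxi$. We give a short proof which takes place on the curve and works for every $\uxi$. The resolvent of the Higgs field replaces the spectral correspondence, and one application of the Porteous formula replaces Markman's computation of the diagonal class.
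\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A standard way to find generators for the cohomology of a moduli space of sheaves is to express the class of the diagonal in terms of a universal family. When the groups $\mathrm{Ext}^2$ vanish, the Porteous formula does this, as shown by Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Be}. On a symplectic surface $\mathrm{Ext}^2$ jumps along the diagonal. Markman \cite{Ma} settled this case by an excess intersection computation, and he treated Higgs bundles on a curve by viewing them as sheaves on its cotangent bundle. His theorem is an input to the proofs of the $P=W$ conjecture in \cite{MS,HMMS}.

With a wild version of that conjecture in mind, J.\,C.~Lee and S.~Lee \cite{LL} proved a generation theorem for parabolic Higgs bundles with a pole of arbitrary order and a fixed generic polar part. They use the spectral correspondence of Kontsevich--Soibelman \cite{KS} and Diaconescu--Donagi--Pantev \cite{DDP} to pass to an open subset of an iterated blow-up of a ruled surface. They then compactify by twisted Gieseker stable sheaves, invoke Markman's formula, compute the cohomology of the open surface, and translate the resulting generators back to the curve. In this paper we prove their theorem without a surface and without quoting Markman's formula.

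\subsection{Main results}
Let $C$ be a smooth connected complex projective curve, $p\in C$, $D=np$ with $n\ge1$, and $M=K_C(D)$. Fix coprime integers $r\geq1$ and $d$, multiplicities $m_1,\dots,m_l\geq0$ with sum $r$, and rational weights $1>\alpha_1>\dots>\alpha_l\ge0$. For $\uxi=(\xi_1,\dots,\xi_l)$ with $\xi_i\in H^0(D,M|_D)$, let $\huxi$ be the moduli space of $\ua$-stable irregular $\uxi$-parabolic Higgs bundles with these invariants (Section \ref{sec:pairs}). Let $\cE$ be any universal bundle on $\huxi\times C$, and let $Q^1,\dots,Q^l$ be the successive quotients of its universal flag along $\huxi\times\{p\}$.

\begin{theorem}\label{thm:main}
For every $\uxi$, the algebra $H^*_{\pure}(\huxi,\Q)$ is generated by the K\"unneth components of the Chern classes of $\cE$ together with the Chern classes of $Q^1,\dots,Q^l$.
\end{theorem}

When the leading terms of the $\xi_i$ are distinct, this is \cite[Theorem 1.2]{LL}. We keep the frame of the diagonal method, in the form used for open varieties in \cite{Ma,MN,LL}: we write the graph of the inclusion of $\huxi$ in a compactification as a Chern class. Its two main steps are carried out differently.

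The first step is to extend the universal family to the boundary. As a Higgs field $\Phi$ goes to infinity, some eigenvalues may stay finite, and rescaling $\Phi$ loses them. We use instead the resolvent $(\Phi-\sigma)^{-1}$, where $\sigma$ is a fixed $1$-form with a pole of high order. No eigenvalue can tend to $\sigma$. So, after clearing denominators, the resolvent is a twisted Higgs field with bounded characteristic polynomial, and it has a stable limit because the Hitchin map is proper (Proposition \ref{prop:extension}).

The second step is to compute a Chern class of a three-term complex. We add one trivial line bundle to the middle term so as to kill the top cohomology. What remains is a map of two vector bundles, to which the ordinary Porteous formula applies (Lemma \ref{lem:porteous}).

The only theorem on Higgs moduli that the proof quotes is Yokogawa's (Theorem \ref{thm:yokogawa}), from the paper on which the definition of $\huxi$ already rests. Since $\uxi=0$ is allowed, the following needs no deformation of the polar part. Its full-flag case is in \cite[Corollary 1.3]{LL}.

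\begin{cor}\label{cor:strong}
Let $n=1$, and suppose that $\ua$-semistability implies $\ua$-stability. For any flag type, the classes in Theorem \ref{thm:main} generate the whole rational cohomology of the moduli space of stable strongly parabolic Higgs bundles.
\end{cor}

Several ingredients have precedents. Oblomkov--Yun \cite[Section 3.1]{OY} run the diagonal argument on the curve for twisted Higgs bundles without prescribed polar part. The use of two different bundles at the boundary goes back at least to the $\phi$-connections of Inaba--Iwasaki--Saito \cite{IIS}. Dominguez--Gholampour \cite{DG} obtain Thom--Porteous formulas for three-term complexes in another setting, also with the help of Jouanolou's trick. Our proof of smoothness is the usual trace argument, as in \cite{IS,LL}.

\subsection{Outline}
Section 2 recalls the moduli space, proves that it is smooth, and extends the resolvent to a compactification. Section 3 proves the Chern class lemma and then the two results above.

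\subsection{Notations}
Schemes are of finite type over $\CC$, and cohomology has rational coefficients. Pullbacks along projections are omitted. For a family on $T\times C$, a subscript $t$ denotes its restriction to $\{t\}\times C$. We discard the indices with $m_i=0$. We write $X=\huxi$, assume that it is nonempty, and put
\[
N=r^2\deg M+2-n\sum_i m_i^2 .
\]

\section{Moduli spaces}

\subsection{Irregular parabolic Higgs bundles}\label{sec:pairs}

\begin{definition}
A \emph{family of parabolic bundles} over $T$ is a vector bundle $E$ on $T\times C$, of rank $r$ and fiberwise degree $d$, with subsheaves
\[
E(-D)=E^0\subset E^1\subset\dots\subset E^l=E
\]
such that $E/E^i$ is flat over $T$ and $\gr_iE=E^i/E^{i-1}$ has length $nm_i$ on each fiber. It is \emph{of free type} if each $\gr_iE$ is locally free on $T\times D$.
\end{definition}

The $E^i$ are vector bundles, and $E^\bullet/E^0$ is the flag in $E|_D$ used in \cite{LL}. For two families $E$ and $A$, let $\PHom(E,A)\subset\sHom(E,A)$ be the sheaf of \emph{parabolic} maps, those with $f(E^i)\subset A^i$ for $1\le i\le l$. Let $\SHom(E,A)$ be the subsheaf of those with $f(E^i)\subset A^{i-1}$.

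Suppose that $E$ is of free type; $A$ need not be. Near a point of $T\times\{p\}$ there is a basis of $E$, with $m_i$ vectors labelled $i$, such that $E^i$ is generated by $E^0$ and the vectors of label at most $i$. Evaluation on this basis gives
\begin{equation}\label{eq:local}
\PHom(E,A)\cong\bigoplus_i(A^i)^{\oplus m_i},\qquad
\SHom(E,A)\cong\bigoplus_i(A^{i-1})^{\oplus m_i}.
\end{equation}
So both sheaves are vector bundles, and their formation commutes with base change.

A map $B\to E$ from a parabolic bundle $B$ is parabolic exactly when its coordinates of label $i$ send $B^{i-1}$ to $\cO(-D)$. Hence the trace pairing identifies $(\SHom(E,B)\otimes M)^\vee\otimes K_C$ with $\PHom(B,E)$. Now let $T$ be a point, and view a bundle map $\delta:\PHom(E,A)\to\SHom(E,B)\otimes M$ as a complex in degrees $0,1$. Its $\HH^2$ is the cokernel of $H^1(\delta)$, so Serre duality gives
\begin{equation}\label{eq:dual}
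(\HH^2)^\vee=\{\,g:B\to E\text{ parabolic}\mid \Tr(g\circ\delta(f))=0\text{ for all local sections }f\,\}.
\end{equation}

\begin{definition}
Let $\Omega$ be a line bundle on $C$. An \emph{$\Omega$-pair} is a parabolic bundle $E$ with a map $\Psi:E\to E\otimes\Omega$ such that $\Psi(E^i)\subset E^i\otimes\Omega$. For a nonzero subbundle $F\subset E$, put $F^i=F\cap E^i$ and
\[
\mu_\ua(F)=\Big(\deg F+\sum_i\alpha_i\operatorname{length}(F^i/F^{i-1})\Big)\Big/\rk F .
\]
The pair is \emph{$\ua$-stable} if $\mu_\ua(F)<\mu_\ua(E)$ for all nonzero proper $\Psi$-invariant $F$, and \emph{$\ua$-semistable} if the weak inequalities hold.
\end{definition}

All our pairs have the same slope. By the usual comparison of kernel and image, a nonzero morphism of stable pairs is an isomorphism, and an endomorphism of a stable pair is a scalar.

\begin{theorem}[{Yokogawa \cite[Theorem 4.6, Corollary 5.12]{Yo}}]\label{thm:yokogawa}
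For any line bundle $\Omega$ on $C$ and any rational weights, the semistable $\Omega$-pairs up to S-equivalence have a quasi-projective moduli scheme. It contains the coarse moduli scheme of stable pairs as an open subscheme. The characteristic polynomial defines a proper morphism from the semistable moduli scheme to $\bigoplus_{k=1}^rH^0(C,\Omega^k)$.
\end{theorem}

Since $r$ and $d$ are coprime, there are integers $j,k$ with $jr+k(d+r\chi(\cO_C))=1$. Scalars then act with weight one on the line bundle
\[
\ell(E)=(\det E|_{T\times\{p\}})^{j}\otimes(\det R\pr_{T*}E)^{k}.
\]
By standard descent (see \cite[Section 4.6]{HL}), the moduli scheme of stable pairs is therefore fine. Call a family \emph{normalized} if a trivialization of $\ell(E)$ is given. Every family has a normalization $E\otimes\ell(E)^{-1}$. Normalized families of stable pairs have no nontrivial automorphisms, and the moduli scheme represents them.

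An \emph{irregular $\uxi$-parabolic Higgs bundle} is an $M$-pair $(E,\Phi)$ of free type such that $\Phi$ acts on $\gr_iE$ as $\Id\otimes\xi_i$. The first condition is open and the second is closed. They define $X=\huxi$ as a locally closed subscheme of the moduli scheme of $\ua$-stable $M$-pairs. We fix a universal family $(\cE,\Phi)$ on $X\times C$, so that $Q^i=(\gr_i\cE)|_{X\times\{p\}}$.

\begin{lem}\label{lem:weights}
There are rational weights $\ua'$ such that every $\ua$-stable pair and every $\ua'$-semistable pair is $\ua'$-stable.
\end{lem}

\begin{proof}
For $F\subset E$ of rank $0<r'<r$ and degree $d'$, the number $rr'(\mu_\ua(F)-\mu_\ua(E))$ is an affine function of the weights. Its constant term $rd'-r'd$ is a nonzero integer, and its linear part lies in a fixed finite set. So only finitely many such functions have a zero in $[0,1]^l$, and none vanishes identically. Take $\ua'$ off their zero sets, and so close to $\ua$ that those negative at $\ua$ remain negative.
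\end{proof}

From now on ``stable'' means $\ua'$-stable. We do not change $X$; its points are stable in this sense too.

For $x,x'\in X$, consider the complex
\[
\cC(x,x'):\quad\PHom(\cE_x,\cE_{x'})\longrightarrow\SHom(\cE_x,\cE_{x'})\otimes M,\qquad f\longmapsto\Phi_{x'}f-f\Phi_x .
\]
The differential has this target because both Higgs fields act on $\gr_i$ by $\xi_i$. By \eqref{eq:local}, \eqref{eq:dual} and Riemann--Roch,
\begin{equation}\label{eq:interior}
\HH^0=\Hom(x,x'),\qquad\HH^2=\Hom(x',x)^\vee,\qquad\chi(\cC(x,x'))=2-N .
\end{equation}
Thus $\HH^0$ and $\HH^2$ are one-dimensional if $x=x'$, and zero otherwise.

\begin{prop}\label{prop:smooth}
The scheme $X$ is smooth of pure dimension $N$.
\end{prop}

\begin{proof}
Let $S'\to S$ be a small extension of local Artin $\CC$-algebras with kernel $\CC$, and let $(E,\Phi)$ be a deformation of $x\in X$ over $S$. Write $\cC=\cC(x,x)$. The bundle $E$ lifts to $S'$ because $C$ is a curve, and so does its flag of direct summands over $D$. In bases as above, $\Phi$ lifts locally with the prescribed polar part. The differences of the local lifts define a class in $H^1(\cC^1)$. Regluing the lift of $E$ by a class in $H^1(\cC^0)$ changes it by the image of that class. So $(E,\Phi)$ lifts if the resulting class $o\in\HH^2(\cC)$ is zero.

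The trace $\cC^1\to K_C$ induces a map $\HH^2(\cC)\to H^1(K_C)$. It is dual to $\CC\to\Hom(x,x)$, $1\mapsto\Id$, and so is an isomorphism. It takes $o$ to the obstruction to lifting $\Tr\Phi$ as a section of $M$ with polar part $\sum m_i\xi_i$. Such sections form an affine space, so $o=0$ and $X$ is smooth. The same \v{C}ech description identifies $T_xX$ with $\HH^1(\cC)$, which has dimension $N$ by \eqref{eq:interior}.
\end{proof}

\subsection{The resolvent}

By a \emph{compactification} we mean a smooth projective scheme $\Xb$ containing $X$ as a dense open subset. We use two general facts.
\begin{enumerate}
\item[(H)] A morphism from $X$ to a proper scheme extends to some compactification (Hironaka \cite{Hi}). In particular, given a proper $\Xb$-scheme and a section over $X$, the section extends after we pull back to another compactification dominating $\Xb$. We keep the name $\Xb$ when we do this.
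\item[(F)] Let $T$ be smooth. A map to a $T$-flat coherent sheaf on $T\times C$ is zero if it is zero over a dense open subset of $T$. This holds because a flat module over a domain is torsion-free.
\end{enumerate}

Choose $\nu>r\,|\deg M|$ so large that $L=M(\nu p)$ has a section $\sigma$ with $\sigma(p)\neq0$. Regard $M$ as a subsheaf of $L$ and put
\[
\Theta=\Phi-\sigma:\ \cE\longrightarrow\cE\otimes L .
\]
This map is parabolic. Each $\Theta_x$ is invertible at $p$, hence at the generic point of $C$.

\begin{lem}\label{lem:root}
If $a_k\in H^0(C,M^k)$, $0\le k\le r$, are not all zero, then $\sum_ka_k\sigma^{r-k}\neq0$.
\end{lem}

\begin{proof}
As a section of $L^k$, a nonzero $a_k$ vanishes at $p$ to order at least $k\nu$ and at most $k\nu+k\deg M<(k+1)\nu$. So the nonzero terms of the sum have distinct orders at $p$.
\end{proof}

\begin{prop}\label{prop:extension}
There are a compactification $\Xb$, a line bundle $\Omega=\lambda\boxtimes L^{r-1}$ on $\Xb\times C$, and
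\begin{enumerate}
\item[(a)] a section $q$ of $\Omega\otimes L$ with $q_b\neq0$ for every $b\in\Xb$;
\item[(b)] a family $(A,\Psi:A\to A\otimes\Omega)$ of stable pairs over $\Xb$, whose restriction to $X$ is the normalization of $(\cE,q\Theta^{-1})$;
\item[(c)] a family of parabolic bundles $B\subset A\otimes\Omega$ over $\Xb$, with $(A\otimes\Omega)/B$ flat over $\Xb$, such that $\Psi(A^i)\subset B^i$ for all $i$, with equality over $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The polynomial $\det(y-\Phi)$ defines a morphism from $X$ to the projective space of lines in $\bigoplus_{k=0}^rH^0(C,M^k)$. Extend it to $\Xb$ by (H), and let $\lambda$ be the pullback of $\cO(1)$. We obtain sections $a_k$ of $\lambda\boxtimes M^k$, not all zero on any fiber $\{b\}\times C$, with $\sum a_ky^{r-k}=a_0\det(y-\Phi)$ over $X$. Define sections $q_k$ of $\lambda\boxtimes L^{r-k}$ by
\[
\sum_{k=0}^r a_k(\sigma+u)^{r-k}=\sum_{k=0}^r q_ku^k ,
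\]
and put $q=q_0$. Lemma \ref{lem:root} gives $q_b\ne0$ for all $b$.

(b) Over $X$ we have $\sum q_ku^k=a_0\det(u-\Theta)$. By Cayley--Hamilton,
\[
\Psi:=q\Theta^{-1}=-\sum_{k=1}^rq_k\Theta^{k-1}
\]
is a regular parabolic map $\cE\to\cE\otimes\Omega$. On each fiber it has the same invariant subbundles as $\Phi$, so it is a family of stable pairs. Substituting $u=q/w$ gives
\begin{equation}\label{eq:charpoly}
\det(w-\Psi)=w^r+\sum_{k=1}^rq^{k-1}q_k\,w^{r-k}.
\end{equation}
The right-hand side is regular on all of $\Xb\times C$.

Consider normalized families of stable $\Omega$-valued pairs over $\Xb$-schemes, with this characteristic polynomial. Over an open set $U\subset\Xb$ on which $\lambda$ is trivial, they are represented by the fiber product of $U$ and the moduli scheme of stable $L^{r-1}$-pairs over the space of characteristic polynomials. This is proper over $U$ by Theorem \ref{thm:yokogawa} and Lemma \ref{lem:weights}. As there are no automorphisms, these schemes and their universal families glue. The result is a proper $\Xb$-scheme, and the normalization of $(\cE,\Psi)$ is a section of it over $X$. Now apply (H).

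(c) Over $X$ the map $\Psi$ is injective on each fiber, so the sheaves $(A\otimes\Omega)/\Psi(A^i)$, $0\le i\le l$, are flat over $X$. They define sections over $X$ of relative Quot schemes of $A\otimes\Omega$, which are projective over $\Xb$. By (H), the subsheaves $\Psi(A^i)|_{X\times C}$ extend to subsheaves $B^i\subset A\otimes\Omega$ with $\Xb$-flat quotients. In particular the $B^i$ are vector bundles. The relations
\[
\Psi(A^i)\subset B^i,\qquad B^{i-1}\subset B^i,\qquad B^0=B^l(-D)
\]
hold over $X$, hence everywhere by (F). Finally $B^l/B^i$ is flat, being the kernel of a surjection of flat sheaves. Take $B=B^l$.
\end{proof}

\section{Cohomology}

\subsection{A Chern class of a three-term complex}

We use the Porteous formula in the following form \cite[Theorem 14.4]{Fu}. Let $P\to F$ be a map of vector bundles on a smooth variety, with $\rk F-\rk P=N-1$. If the locus where it fails to be injective on fibers is empty or has pure codimension $N$, then $c_N(F-P)$ is a combination of the components of that locus with strictly positive coefficients. We also use Jouanolou's trick \cite[Lemme 1.5]{Jo}: over any quasi-projective variety there is a torsor under a vector bundle whose total space is affine.

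\begin{lem}\label{lem:porteous}
Let $Y$ be smooth, quasi-projective and equidimensional. Let $\Gamma\subset Y$ be a closed subset of pure codimension $N$, and $W\subset Y$ a closed subset of codimension greater than $N$. Let $\cK$ be a perfect complex of rank $2-N$ on $Y$ whose derived fibers $\cK|_y$ have cohomology only in degrees $0,1,2$. Suppose that for $y\notin W$,
\[
\dim H^0(\cK|_y)=\dim H^2(\cK|_y)=\begin{cases}1,&y\in\Gamma,\\0,&y\notin\Gamma.\end{cases}
\]
Then $c_N(-\cK)=\sum_je_j[\Gamma_j]$ in $H^{2N}(Y)$, where the $\Gamma_j$ are the irreducible components of $\Gamma$ and all $e_j>0$.
\end{lem}

\begin{proof}
Removing a closed subset of codimension greater than $N$ does not change $H^{2N}(Y)$. So we may assume that $W$ is empty. The cohomology sheaf $\mathcal H^2(\cK)$ then restricts to a line bundle on the reduced scheme $\Gamma$, and for the same reason we may assume that this line bundle is trivial. Pullback to a torsor under a vector bundle preserves both the hypotheses and the cohomology, so we may also assume that $Y$ is affine.

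Now $\cK$ is represented by a complex of vector bundles $P^0\xrightarrow{\partial_0}P^1\xrightarrow{\partial_1}P^2$, and a generator of $(\operatorname{coker}\partial_1)|_\Gamma$ lifts to a section $s$ of $P^2$. The map
\[
(\partial_1,s):P^1\oplus\cO_Y\longrightarrow P^2
\]
is surjective on every fiber, so its kernel $F$ is a vector bundle. The class $[F]-[P^0]=[\cO_Y]-[\cK]$ has rank $N-1$, and $(\partial_0,0):P^0\to F$ fails to be injective exactly on $\Gamma$. Apply the Porteous formula.
\end{proof}

\begin{rem}
Markman \cite[Lemma 4]{Ma} obtains the exact multiplicity $1$ under transversality hypotheses, and for $N$ even. His hypotheses force $N$ to be even when $\Gamma\ne\emptyset$, since the linear terms of the two differentials define a symplectic form on a normal space to $\Gamma$. For generation over $\Q$, positivity of the $e_j$ is enough.
\end{rem}

\subsection{Generators}

Take the data of Proposition \ref{prop:extension}. Put $Y=\Xb\times X$, let $\Gamma\subset Y$ be the graph of the inclusion $X\subset\Xb$, and let $\pi:Y\times C\to Y$ be the projection. On $Y\times C$, pull back $A,B,\Psi,q$ from $\Xb\times C$ and $\cE,\Phi,\Theta$ from $X\times C$. Define
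\[
\delta:\PHom(\cE,A)\longrightarrow\sHom(\cE,A\otimes\Omega\otimes L),\qquad\delta(f)=qf-\Psi f\Theta .
\]
Over $X\times X$, write $\Phi'$ for the Higgs field of the first factor. There $q=\Psi(\Phi'-\sigma)$, so
\begin{equation}\label{eq:factor}
\delta(f)=\Psi\circ(\Phi'f-f\Phi).
\end{equation}
Thus over $X\times X$ the map $\delta$ takes values in the subsheaf $\SHom(\cE,B)\otimes M$. By \eqref{eq:local} this subsheaf has $Y$-flat quotient, so by (F) the same is true over all of $Y$. We obtain a perfect complex
\[
\cK=R\pi_*\big[\PHom(\cE,A)\xrightarrow{\ \delta\ }\SHom(\cE,B)\otimes M\big]
\]
on $Y$, where the two bundles are in degrees $0$ and $1$. Its derived fiber at $(b,x)$ computes the hypercohomology $\HH^*_{b,x}$ of the restriction of the bracketed complex to $\{(b,x)\}\times C$.

\begin{prop}\label{prop:graph}
We have $c_N(-\cK)=\sum_je_j[\Gamma_j]$ with all $e_j>0$, where the $\Gamma_j$ are the components of $\Gamma$.
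\end{prop}

\begin{proof}
We apply Lemma \ref{lem:porteous}. By Proposition \ref{prop:smooth}, $Y$ is smooth of dimension $2N$ and $\Gamma$ has pure codimension $N$. For $b\in X$, the map $\Psi_b:A_b\to B_b$ is an isomorphism of parabolic bundles, and \eqref{eq:factor} identifies the complex at $(b,x)$ with $\cC(x,b)$. By \eqref{eq:interior}, $\cK$ has rank $2-N$ and has the required fibers over $X\times X$. The set
\[
W=\{(b,x)\in(\Xb\setminus X)\times X\mid\HH^0_{b,x}\neq0\text{ or }\HH^2_{b,x}\neq0\}
\]
is closed by semicontinuity. It remains to show that $\dim W<N$.

Fix $b\in\Xb\setminus X$ and a trivialization of $\lambda_b$, and let $(b,x)\in W$. Put $\rho=q_b\Theta_x^{-1}$. Since $q_b\ne0$, this meromorphic Higgs field is generically invertible and has the same invariant subbundles as $\Phi_x$. So $(\cE_x,\rho)$ and $(A_b,\Psi_b)$ are both stable $L^{r-1}(Z)$-pairs, for a large effective divisor $Z$ on $C$. We claim that there is a nonzero morphism between them. The identities below are read at the generic point of $C$, where we trivialize all line bundles and so identify $B_b$ with $A_b$.
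\begin{itemize}
\item A nonzero element of $\HH^0_{b,x}$ is a parabolic map $f:\cE_x\to A_b$ with $q_bf=\Psi_bf\Theta_x$. This says that $f\rho=\Psi_bf$.
\item By \eqref{eq:dual}, a nonzero element of $(\HH^2_{b,x})^\vee$ is a parabolic map $g:B_b\to\cE_x$ with $\Tr((q_bg-\Theta_xg\Psi_b)f)=0$ for all $f$. This says that $g\Psi_b=\rho g$. The composite $h=g\Psi_b:A_b\to\cE_x$ is parabolic by Proposition \ref{prop:extension}(c). It equals $\rho g$, so it is nonzero and satisfies $h\Psi_b=\rho h$.
\end{itemize}
In either case stability gives $(\cE_x,\rho)\cong(A_b,\Psi_b)$. Since $\Phi_x=\sigma+q_b\rho^{-1}$, the point $x$ is determined by $b$. Hence $W\to\Xb\setminus X$ is injective, and $\dim W<N$.
\end{proof}

Let $R\subset H^*(X)$ be the subalgebra generated by the K\"unneth components of the Chern classes of $\cE$ and by the Chern classes of the $Q^i$.

\begin{lem}\label{lem:taut}
The class $c_N(-\cK)$ lies in $H^*(\Xb)\otimes R$.
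\end{lem}

\begin{proof}
Since $H^*(\Xb)\otimes R$ is a graded subalgebra of $H^*(Y)$, it suffices to treat $\ch(\cK)$. Starting from $\sHom(\cE,A)$, impose the conditions $f(\cE^i)\subset A^i$ one at a time, for $i=1,\dots,l$. By \eqref{eq:local}, the $i$-th step has quotient $\sHom(\gr_i\cE,A/A^i)$. In the same way we pass from $\sHom(\cE,B)\otimes M$ to $\SHom(\cE,B)\otimes M$, with quotients $\sHom(\gr_i\cE,B/B^{i-1})\otimes M$.

Each quotient has the form $\sHom(\gr_i\cE,G)$, with $G$ pulled back from $\Xb\times D$. Filtering $G$ by powers of the ideal of $p$ shows that the class of its direct image in $K(Y)$ is $[\pr_{\Xb*}G]\boxtimes[Q^i]^\vee$. Hence there are $\kappa_i\in K(\Xb)$ such that, by Grothendieck--Riemann--Roch,
\[
\ch(\cK)=\pi_*\big(\ch(\cE^\vee)\,(\ch A-\ch(B\otimes M))\,\Td_C\big)+\sum_i\ch(\kappa_i)\otimes\ch\big((Q^i)^\vee\big).
\]
Every term lies in $H^*(\Xb)\otimes R$.
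\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $X$ is smooth, $H^*_{\pure}(X)=\bigoplus_kW_kH^k(X)$ is the image of the restriction $H^*(\Xb)\to H^*(X)$ \cite[Corollaire 3.2.17]{De}. This image contains $R$, because $\cE$ and the $Q^i$ extend to coherent sheaves on the smooth projective schemes $\Xb\times C$ and $\Xb$.

Conversely, let $\gamma$ be a cohomology class on the component of $\Xb$ corresponding to $\Gamma_j$, extended by zero to $\Xb$. By Proposition \ref{prop:graph},
\[
e_j\,\gamma|_X=\pr_{X*}\big(\pr_{\Xb}^*\gamma\cdot c_N(-\cK)\big).
\]
The right-hand side lies in $R$ by Lemma \ref{lem:taut}, and $e_j\neq0$. So $\gamma|_X\in R$.
\end{proof}

\subsection{Purity}

A smooth quasi-projective variety with a $\CC^*$-action has pure cohomology if its fixed locus is proper and $\lim_{t\to0}t\cdot x$ exists for every point $x$ \cite[Section 1.3]{HRV}.

\begin{proof}[Proof of Corollary \ref{cor:strong}]
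The moduli space in question is $X=\mathcal H_0$. For $n=1$ every parabolic bundle is of free type, so $X$ is closed in the moduli scheme of $\ua$-semistable $M$-pairs. By Theorem \ref{thm:yokogawa}, the map $X\to\bigoplus_{k=1}^rH^0(C,M^k)$ is proper. It is equivariant for the scaling of the Higgs field, which acts on the target with positive weights. So the fixed locus is proper and all limits exist. Hence $H^*(X)=H^*_{\pure}(X)$, and Theorem \ref{thm:main} applies.
\end{proof}

For $n>1$, purity of $H^*(\huxi)$ for generic $\uxi$ is conjectured in \cite{LL}. We do not address that question.

\end{document}
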